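\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cB{{\mathcal B}}
\def\Cl{{\rm Cl}}
\def\Sel{{\rm Sel}}
\def\Hom{{\rm Hom}}
\def\Sur{{\rm Sur}}
\def\Aut{{\rm Aut}}
\def\Gal{{\rm Gal}}
\def\Conf{{\rm Conf}}
\def\Frob{{\rm Frob}}
\def\im{{\rm im}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\title{The mean number of torsion elements in the class groups and ideal groups of orders of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhargava and Varma found that a certain difference between the number of $3$-torsion ideal classes and the number of $3$-torsion ideals has mean value $1$ in every family of quadratic orders defined by local conditions. Over $\F_q[t]$, we prove that the same holds for $\ell$-torsion in orders of degree $n$, for every $n$ and every prime $\ell\nmid 2n$, when $q$ is fixed and large in terms of $n$ and $\ell$.

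More generally, for each abelian group $H$ of order prime to $2n$, and $q$ large in terms of $n$ and $H$, we determine the $H$-moment of the class groups in such a family. The answer leads to a Cohen--Lenstra law for non-maximal orders. Over $\Z$, we prove that the Bhargava--Varma difference is preserved on average when the conductor of an order is multiplied by a random prime.
\end{abstract}

\section{Introduction}

Let $\cO$ be an order in a global field, $\cI(\cO)$ its group of invertible fractional ideals, and $\Cl(\cO)$ its class group. For a prime $\ell$, let $\cI_\ell(\cO)$ and $\Cl_\ell(\cO)$ be their $\ell$-torsion subgroups. Writing $u$ for the unit rank of $\cO$, we set
\[
\Delta_\ell(\cO):=|\Cl_\ell(\cO)|-\ell^{-u}\,|\cI_\ell(\cO)|.
\]
Extending the theorem of Davenport and Heilbronn~\cite{DH} on maximal orders, Bhargava and Varma~\cite{BV} obtained the following result.

\begin{theorem}\label{bv}
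Order the quadratic orders of a given unit rank $u\in\{0,1\}$ by absolute discriminant.
\begin{itemize}
\item[{\rm (a)}] The mean of $|\Cl_3(\cO)|$ over all these orders is $1+3^{-u}\zeta(2)/\zeta(3)$.
\item[{\rm (b)}] The mean of $\Delta_3(\cO)$ over any acceptable family of these orders is $1$.
\end{itemize}
\end{theorem}
Here a family is {\it acceptable} if it is defined by a nonempty set of allowed completions at each prime, and all maximal completions are allowed at all but finitely many primes.

Part (a) addresses a question of Cohen and Lenstra~\cite{CL}, who asked what becomes of their heuristics for non-maximal orders. Bhargava and Varma asked in turn why the mean in part (b) does not depend on the family. Their proofs use binary cubic forms, and so do not reveal whether the prime $3$ or the degree $2$ plays any role. In this article we show that, over function fields, neither does.

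Let $A=\F_q[t]$ and $k=\F_q(t)$, and fix $n\geq2$. Choose a finite set $S$ of primes of $A$, an \'etale $k_P$-algebra $E_P$ of degree $n$ for each $P\in S\cup\{\infty\}$, and an $A_P$-order $R_P\subset E_P$ for each $P\in S$. The {\it basic family} $\Sigma$ with these data consists of the isomorphism classes of $A$-orders $\cO$, in degree $n$ fields $K/k$ with Galois group $S_n$, such that
\[
\cO\otimes A_P\cong R_P\quad(P\in S),\qquad K\otimes k_\infty\cong E_\infty,
\]
and the prime-to-$S$ part of the discriminant of $\cO$ is squarefree. The orders $R_P$ are arbitrary; they need not be Gorenstein. Let $\Sigma_N$ be the subset of $\Sigma$ on which this part of the discriminant has degree $N$. We will see that, for large $N$, it is nonempty exactly when $N$ has the right parity. A {\it mean over $\Sigma$} is the limit of the means over the nonempty $\Sigma_N$.

When $n=2$, we also allow acceptable families. We then average over the orders $A[\sqrt f]$ in the family, where $f$ is a nonsquare of degree $d$, and we let $d\to\infty$. The leading coefficient of $f$ and the parity of $d$ are fixed, and they determine $u$.

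\begin{theorem}\label{diff}
Let $n\geq2$ and let $\ell\nmid 2n$ be prime. Suppose that $q$ is prime to $n!\,\ell$ and is sufficiently large in terms of $n$ and $\ell$ alone.
\begin{itemize}
\item[{\rm (a)}] The mean of $\Delta_\ell(\cO)$ over any basic family of orders of degree $n$ over $\F_q[t]$ is $1$.
\item[{\rm (b)}] If $n=2$, the mean of $\Delta_\ell(\cO)$ over any acceptable family is $1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{allorders}
For $\ell$ odd and $q$ as above, the mean of $|\Cl_\ell(\cO)|$ over all quadratic orders over $\F_q[t]$ of unit rank $u$ is
\[
1+\ell^{-u}\prod_{|P|\equiv\pm1\ ({\rm mod}\ \ell)}\Bigl(1+\frac{\ell-1}{2|P|(|P|+1)}\Bigr).
\]
\end{corollary}
For $\ell=3$ the product is $\zeta_A(2)/\zeta_A(3)$, in agreement with Theorem~\ref{bv}(a).

We deduce Theorem~\ref{diff} from a formula for higher moments. Let $T(\cO)$ be the torsion subgroup of $\cI(\cO)$. It depends only on the completions of $\cO$, so it is the same group $T_\Sigma$ throughout a basic family $\Sigma$. Our main result is the following.

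\begin{theorem}\label{main}
Let $H$ be a finite abelian group of order prime to $2n$. There is a constant $q_0(n,H)$ such that the following holds for every $q>q_0(n,H)$ prime to $n!\,|H|$, and every basic family $\Sigma$ of degree $n$ and unit rank $u$.
\begin{itemize}
\item[{\rm (a)}] The mean of $\#\Sur(\Cl(\cO),H)$ over $\Sigma$ is
\begin{equation}\label{moment}
\frac1{|H|^u}\sum_{\iota\in\Hom(T_\Sigma,H)}\bigl|\bigl(\textstyle\bigwedge^2(H/\im\iota)\bigr)[q-1]\bigr|,
\end{equation}
and the convergence is exponential in $N$.
\item[{\rm (b)}] In particular, if $H$ is cyclic or $\gcd(|H|,q-1)=1$, the mean is $|\Hom(T_\Sigma,H)|/|H|^u$.
\end{itemize}
\end{theorem}

Part (b) has a simple meaning. Following Friedman and Washington~\cite{FW}, one models the class group of a maximal order by a free module modulo random relations. The ideal group of a general order is the sum of a free group and $T(\cO)$. For a finite abelian $\ell$-group $T$, we therefore consider the quotient of $\Z_\ell^a\oplus T$ by $a+u$ independent Haar-random elements. Its $H$-moment is
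\[
\frac{\#\Sur(\Z_\ell^a\oplus T,H)}{|H|^{a+u}}\longrightarrow\frac{|\Hom(T,H)|}{|H|^u}\qquad(a\to\infty).
\]
Thus part (b) says that principal ideals behave like random elements of the {\it whole} ideal group, torsion included. For $H=\Z/\ell$ there are on average $\ell^{-u}|\cI_\ell(\cO)|$ nontrivial characters, and the $1$ in Theorem~\ref{diff} is the trivial character. Let $\mu_{T,u}$ be the limiting distribution of the random quotient above.

\begin{corollary}\label{law}
Fix $n$, $u$, a prime $\ell\nmid2n$, finite abelian $\ell$-groups $T$ and $B$, and $\epsilon>0$. Let $q$ be sufficiently large, prime to $n!\,\ell$, and not congruent to $1$ modulo $\ell$. Let $\Sigma$ be a basic family of degree $n$ and unit rank $u$ with $T_\Sigma\otimes\Z_\ell\cong T$. Then, for all large $N$ with $\Sigma_N\neq\emptyset$, the proportion of $\cO\in\Sigma_N$ with $\Cl(\cO)\otimes\Z_\ell\cong B$ is within $\epsilon$ of $\mu_{T,u}(B)$.
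\end{corollary}

We turn next to number fields. There we cannot evaluate any new mean over a family of fields. We can, however, show for every $\ell\nmid 2n$ that $\Delta_\ell$ is unchanged on average when the conductor grows, even inside a single field.

\begin{theorem}\label{mart}
Let $\cO$ be an order in a number field of degree $n\geq2$, and let $\ell\nmid2n$ be prime. Suppose that the Galois closure of the field has group $S_n$ and is linearly disjoint from $\Q(\mu_\ell)$. Then the mean of $\Delta_\ell(\Z+p\cO)$ over primes $p$, ordered by size, is $\Delta_\ell(\cO)$.
\end{theorem}

We conjecture that $\mu_{T,u}$ also governs basic families over $\Z$. Summed over conductors, this predicts that the proportion of imaginary quadratic orders with class number divisible by $3$ is
\[
1-\frac{26}{27}\prod_{p\neq3}\Bigl(1-\frac1{2p(p+1)}\Bigr)\prod_{i\geq1}(1-3^{-i})\approx0.525,
\]
against $0.440$ for maximal orders. We do not prove this conjecture. Nor do we obtain the exact distribution for any one $q$, since $q_0$ depends on $H$. That problem is open even for maximal orders; see~\cite{El}.

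The closest earlier work is as follows. Bhargava and Varma~\cite{BV2} proved an analogue of Theorem~\ref{bv} for $2$-torsion in cubic orders, and Varma~\cite{Va} treated $3$-torsion in ray class groups of quadratic fields. Pagano and Sofos~\cite{PS} and Bartel and Pagano~\cite{BP} model those ray class groups by random extensions, and our conjecture is in the same spirit. Over function fields, Ellenberg, Venkatesh and Westerland~\cite{EVW} introduced the approach through Hurwitz spaces, and Wood~\cite{Wo} studied local conditions on quadratic fields as $q\to\infty$. For fixed $q$, Landesman and Levy~\cite{LL1,LL2} computed the moments for maximal orders, and Ma~\cite{Ma} sharpened the error terms. The case $n=2$, $S=\emptyset$ of Theorem~\ref{main} is essentially the theorem of~\cite{LL1}.

We now outline the proofs. In Section~2, we prove Theorem~\ref{mart} using Kummer theory. In Section~3, we parametrize the surjections $\Cl(\cO)\to H$ by covers of the line having $N$ moving branch points and some fixed ones. In Section~4, we compute the stable homology of the parameter spaces. The deep input is a theorem of Landesman and Levy~\cite{LL3} in which all the branch points move; we fix the points one at a time, using the negative Euler characteristic of a punctured plane. (Punctured bases are also treated in~\cite{LL3}, by means of Hurwitz modules; we give a direct deduction of the statement that we need.) In Section~5, we determine the components of these spaces, which is where the ideal group enters. In Section~6, we count points.

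\section{Torsion ideals and the effect of enlarging the conductor (Proof of Theorem~\ref{mart})}

Let $\cO$ be an order with fraction field $K$ and maximal order $\cO_K$. Invertible ideals are locally principal, so $\cI(\cO)=\bigoplus_P K_P^\times/\cO_P^\times$, where $P$ runs over the primes of the base ring. The group $\cI(\cO_K)$ is free, so there is a split exact sequence
\begin{equation}\label{ideals}
1\to T(\cO)\to\cI(\cO)\to\cI(\cO_K)\to1,\qquad T(\cO)=\bigoplus_P\cO_{K,P}^\times/\cO_P^\times .
\end{equation}

\begin{example}{\em
Let $\theta^3=\theta+1$ and $\cO=\Z+2\Z[\theta]$. Then $T(\cO)=\F_8^\times$. Since $\theta^7=1+2\theta+2\theta^2\in\cO^\times$, the ideal $\theta\cO$ has order $7$. This ideal is principal and $\Z[\theta]$ has class number one, so $\Cl(\cO)$ is trivial. Thus units can remove torsion ideals from the class group, and here $\Delta_7(\cO)=1-7^{-1}\cdot7=0$.
}\end{example}

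Define $\Sel(\cO)$ to be the kernel of $K^\times/\ell\to\cI(\cO)/\ell$.

\begin{lemma}\label{selmer}
If $K$ is a number field with no primitive $\ell$th root of unity, then
\[
\Delta_\ell(\cO)=\ell^{-u}\,|\cI_\ell(\cO)|\,\bigl(|\Sel(\cO)|-1\bigr).
\]
\end{lemma}

\begin{proof}
By (\ref{ideals}), the maps $K^\times/\ell\to\cI(\cO)/\ell\to\cI(\cO_K)/\ell$ give an exact sequence
\[
0\to\Sel(\cO)\to\Sel(\cO_K)\to T(\cO)/\ell\to\Cl(\cO)/\ell\to\Cl(\cO_K)/\ell\to0 .
\]
We have $|\Sel(\cO_K)|=\ell^u|\Cl_\ell(\cO_K)|$. Hence $|\Cl_\ell(\cO)|=\ell^{-u}|\cI_\ell(\cO)|\,|\Sel(\cO)|$.
\end{proof}

Now assume the hypotheses of Theorem~\ref{mart}. Let ${\mathbb T}$ be the torus $({\rm Res}_{K/\Q}{\mathbb G}_m)/{\mathbb G}_m$. For large $p$, put $T_p={\mathbb T}(\F_p)=(\cO/p)^\times/\F_p^\times$. Then
\[
T(\Z+p\cO)=T(\cO)\times T_p,\qquad \Sel(\Z+p\cO)=\ker\bigl(\Sel(\cO)\to T_p/\ell\bigr).
\]
By Lemma~\ref{selmer}, it suffices to show that, for each nontrivial $\gamma\in\Sel(\cO)$, the quantity $|T_p/\ell|\cdot{\bf 1}_{\gamma\in T_p^\ell}$ has mean $1$ over $p$.

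Let $F$ be the Galois closure of $K(\mu_\ell)$. The module $M={\mathbb T}[\ell]=\mu_\ell^n/\mu_\ell$ is irreducible under $\Gal(F/\Q(\mu_\ell))=S_n$, since $\ell\nmid n$. Let $\kappa:\Gal(\overline\Q/\Q)\to M$ be a Kummer cocycle of $\gamma\in{\mathbb T}(\Q)$. Its restriction to $\Gal(\overline\Q/F)$ is an equivariant homomorphism, and so is either zero or surjective.

Suppose it is zero. Then every ratio of conjugates of $\gamma$ is an $\ell$th power in $F$. The norm of $\gamma$ is also an $\ell$th power, so $\gamma^n$, and hence $\gamma$, lies in $F^{\times\ell}$. But $\Gal(F/K(\mu_\ell))=S_{n-1}$ has no quotient of order $\ell$, and $[K(\mu_\ell):K]$ is prime to $\ell$. So $\gamma\in K^{\times\ell}$, a contradiction.

Therefore $\kappa$ is equidistributed in $M$ on each coset of $\Gal(\overline\Q/F)$. By Lang's theorem, $T_p/\ell\cong M/(\Frob_p-1)M$, with $\gamma$ corresponding to $\kappa(\Frob_p)$. So, among the primes with a given Frobenius class in $F$, the Chebotarev density theorem shows that $\gamma\in T_p^\ell$ with density $1/|T_p/\ell|$. This proves Theorem~\ref{mart}.

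\section{Parametrization of quotients of class groups of orders}

From now on, we fix $n$ and $H$ as in Theorem~\ref{main}, a prime power $q$ prime to $n!\,|H|$, and a basic family $\Sigma$. Put $s=\sum_{P\in S}\deg P$. Let $\Conf_N$ be the scheme of monic squarefree polynomials of degree $N$ that are prime to $S$. We always take $N$ large in terms of $n$, $H$ and $s$.

\subsection{Orders and marked covers}

A {\it marked cover} is a smooth projective curve $C$ with a map $\pi:C\to\bP^1$ of degree $n$, together with an isomorphism from its local algebra at $P$ to $E_P$ for each $P\in S\cup\{\infty\}$. We require that the geometric monodromy group be $S_n$, and that outside $S\cup\{\infty\}$ the map be simply branched over $N$ points.

All ramification is tame, so the stack of unmarked covers is finite \'etale over $\Conf_N$ (see~\cite{RW}). Geometrically, a marking consists of a labeling of the points above $S\cup\{\infty\}$ and, at a point of ramification index $e$, a choice of $e$th root of a local parameter on $\bP^1$. This is a finite \'etale datum, and it removes all automorphisms. Hence marked covers are parametrized by a scheme $M_N$ that is finite \'etale over $\Conf_N$.

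A point $x\in M_N(\F_q)$ determines an order $\cO_x\in\Sigma_N$, namely the order whose completion at each $P\in S$ is identified with $R_P$ by the marking. An order $\cO\in\Sigma_N$ arises from exactly
\[
|\Aut(E_\infty)|\prod_{P\in S}|\Aut(R_P)|\Big/|\Aut(\cO)|
\]
points. Here $|\Aut(\cO)|$ is $2$ if $n=2$ and is $1$ otherwise. Thus a mean over $\Sigma_N$ is the same as a mean over $M_N(\F_q)$.

\subsection{Characters of the class group}

Let $D$ and $D_\infty$ be the reduced preimages of $S$ and $\infty$ in $C$. Let $V\to M_N$ be the finite \'etale scheme whose geometric fibers are the groups $H^1(C\setminus D,D_\infty;H)$. It parametrizes $H$-torsors on $C\setminus D$ with a trivialization over $D_\infty$. Such objects have no automorphisms, so the $\F_q$-points of $V$ are exactly the objects defined over $\F_q$.

Fix a homomorphism $\iota:T_\Sigma\to H$, with image $I$. By (\ref{ideals}), it is a character of the unit groups of the maximal orders of the $E_P$. By local class field theory, it therefore prescribes a local monodromy at each geometric point of $D$. These monodromies have two properties:
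\begin{itemize}
\item[(i)] they generate $I$;
\item[(ii)] their sum over the points above any geometric point of $S$ is zero.
\end{itemize}
Property (ii) holds because $\iota$ is trivial on $A_P^\times$, and restriction of a character from $E_P^\times$ to $k_P^\times$ corresponds to the transfer. Let $V_\iota\subset V$ be the open and closed subscheme of geometrically connected torsors with these local monodromies.

\begin{proposition}\label{param}
We have
\[
\sum_{x\in M_N(\F_q)}\#\Sur(\Cl(\cO_x),H)=\frac1{|H|^u}\sum_{\iota\in\Hom(T_\Sigma,H)}\#V_\iota(\F_q).
\]
\end{proposition}

\begin{proof}
The group $\Cl(\cO)$ is the quotient of the idele class group of $K$ by $K_\infty^\times\prod_P\cO_P^\times$. By class field theory, its homomorphisms to $H$ are thus the $H$-torsors on $C\setminus D$ that split over $D_\infty$ and have local monodromies given by some $\iota$. Since $D_\infty$ has $u+1$ closed points, each such torsor has $|H|^{u+1}/|H|$ inequivalent trivializations.

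A geometrically connected torsor gives a surjection. Conversely, suppose that a surjection gives a torsor that is not geometrically connected. Then it has a quotient that is a constant field extension of prime degree $\ell$ dividing $|H|$. Every infinite place splits in this extension, and so has degree divisible by $\ell$. This forces $\ell\mid n$, which is excluded.
\end{proof}

\subsection{Passage to characteristic zero}

Lift the geometric points of $S$ to the Witt vectors of $\overline\F_q$. The constructions above give finite \'etale covers of $\Conf_N$ over this ring. We use the following fact~\cite[Prop.~7.7]{EVW}. Over a henselian discrete valuation ring of characteristic zero, take the complement of a relative normal crossings divisor in a smooth proper scheme. Then the geometric generic and special fibers of any finite \'etale cover of it have isomorphic $\lambda$-adic cohomology, for $\lambda\nmid q$, compatibly with finite group actions.

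The ordered configuration space is such a complement, by the Fulton--MacPherson construction. Taking $S_N$-invariants, we may therefore compute the components and Betti numbers of $M_N$ and $V_\iota$ over $\C$. In the next two sections we work over $\C$. We write $p_1,\dots,p_s$ for the fixed branch points and $b_1,\dots,b_N$ for the moving ones.

\section{The homology of spaces of covers with fixed branch points}

\subsection{Monodromy groups and braid moves}

Let $C^\circ=C\setminus(D\cup D_\infty)$. Call a homomorphism $v:H_1(C^\circ)\to H$ {\it balanced} if its values on the small loops around the points above $p_j$ sum to zero, for each $j$. By property (ii), points of $V_\iota$ give balanced homomorphisms.

\begin{lemma}\label{group}
Let $v$ be balanced, let $Y\to C$ be the corresponding $H$-cover, and let $G\subset H^n\rtimes S_n$ be the monodromy group of $Y\to\bP^1$.
\begin{itemize}
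\item[{\rm (a)}] The $S_n$-module $G_0=G\cap H^n$ has no trivial composition factor.
\item[{\rm (b)}] The local monodromies at the $b_i$ lie in one conjugacy class $c$ of involutions, and $c$ generates $G$.
\end{itemize}
\end{lemma}

\begin{proof}
The cover $Y\to C$ is unramified above the $b_i$, so the local monodromies there are involutions. The sum map $G\to H$ kills them, since $|H|$ is odd. It also kills the monodromies at the $p_j$, since $v$ is balanced. So $G_0$ lies in the sum-zero submodule of $H^n$. The composition factors of that submodule are standard representations modulo primes $\ell\nmid 2n$, which are irreducible and nontrivial. This gives (a).

Two involutions of $G$ with the same image in $S_n$ have a product of odd order, and so are conjugate. Hence all involutions lying above transpositions form one class $c$. Finally, $G/\langle c\rangle$ is a quotient of $G_0$ with trivial $S_n$-action, so it is trivial by (a).
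\end{proof}

Choose tangential base points at $\infty$ and at each $p_j$, and a system of disjoint paths from $\infty$ to the branch points. A $G$-cover with a chosen sheet at each base point is described by a tuple
\begin{equation}\label{tuple}
(x_1,\dots,x_N;a_1,\dots,a_s)\in c^N\times X_1\times\dots\times X_s .
\end{equation}
Here $x_i$ is the monodromy at $b_i$. Each $X_j$ is a copy of $G$, and $a_j$ compares the chosen sheets along the path to $p_j$. The monodromy at $p_j$ is $\partial a_j:=a_j^{-1}g_ja_j$, where $g_j\in G$ stays fixed as the cover is deformed. Put $\partial x=x$ for $x\in c$. Let $G$ act on $c$ by conjugation and on $X_j$ by right multiplication. An elementary braid then acts on adjacent entries by
\begin{equation}\label{move}
(a,b)\mapsto(b,\,a\cdot\partial b).
\end{equation}
This makes $c\sqcup X_1\sqcup\dots\sqcup X_s$ a rack.

We will use two standard devices from the Conway--Parker argument (see~\cite{FV}). First, an entry is unchanged when it is moved to the left by (\ref{move}). So among more than $2|c|$ entries from $c$, we can bring three equal entries $y,y,y$ together. Second, a pair $y,y$ has trivial total monodromy. Carrying this pair around a loop conjugates it by the monodromy of the loop, and changes no other entry. We call this {\it dragging the pair}.

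\subsection{Fixing the branch points one at a time}

We need the following theorem, which we state only with rational coefficients and in terms of stabilizers.

\begin{theorem}[{\bf Landesman--Levy \cite[\S1.4]{LL3}}]\label{LL}
Let $X$ be a finite rack and $c$ a component of $X$. Let $X/c$ be the rack of orbits of $X$ under the action of $c$. There are constants $\kappa_1,\kappa_2>0$, depending only on $|c|$ and on the largest order of an element of $c$ acting on $X$, with the following property. Take a tuple that generates $X$ and has more than $\kappa_1i+\kappa_2$ entries in $c$. Let $\Gamma\subset\Gamma'$ be the stabilizers, in the braid group, of the tuple and of its image in $X/c$. Then $H_i(\Gamma,\Q)\to H_i(\Gamma',\Q)$ is an isomorphism.
\end{theorem}

In our applications $c$ consists of involutions and $|c|\leq n!\,|H|^n$. So we may take $\kappa_1$ and $\kappa_2$ to depend only on $n$ and $H$.

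\begin{proposition}\label{homology}
Let $Z$ be a component of $M_N$ or of $V_\iota$. If $N>\kappa_1(i+s)+\kappa_2$, then $H_i(Z,\Q)\to H_i(\Conf_N,\Q)$ is an isomorphism.
\end{proposition}

\begin{proof}
The case of $M_N$ is the case $H=0$, so take $Z\subset V_\iota$. Choose a point of $Z$, and a tuple (\ref{tuple}) for its $G$-cover. Let $\cB_0$ be the group of braids on $N+s$ strands in which each $p_j$ returns to itself. Let $\cB_j\subset\cB_0$ be the subgroup in which $p_1,\dots,p_j$ do not move. Thus $\cB_s=\pi_1(\Conf_N)$. Following the point $p_j$ gives the Fadell--Neuwirth sequences
\[
1\to\cB_j\to\cB_{j-1}\to F_{j-1}\to1,
\]
where $F_{j-1}$ is free of rank $j-1$. Let $\Gamma_j$ be the stabilizer of the tuple in $\cB_j$.

The tuple determines the marking and the trivialization over $D_\infty$, so $\Gamma_s\subset\pi_1(Z)\subset\cB_s$. These spaces are aspherical, and an inclusion of finite index is surjective on rational homology. It therefore suffices to compare $\Gamma_s$ with $\cB_s$. Let $r$ be the largest integer with $N>\kappa_1r+\kappa_2$.

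Suppose first that $s\leq1$. Then $\cB_s=\cB_0$. By Lemma~\ref{group}, the tuple generates the rack, and each of $c,X_1,\dots,X_s$ becomes a single point in the quotient by $c$. So Theorem~\ref{LL} gives the result.

Now let $s\geq2$. We first compare $\Gamma_2$ with $\cB_2$. Let $w:\cB_0\to\Z$ be the winding number of $p_2$ about $p_1$, whose kernel is $\cB_2$. The full twist $z$ is central and has $w(z)=1$. Choose $e\geq1$ with $z^e\in\Gamma_0$. Enlarge the rack by replacing $X_2$ with $X_2\times\Z/e$, where elements of $X_1$ add $1$ to the new coordinate and all other elements fix it. A lift of our tuple generates the new rack, and a braid in $\cB_0$ adds its winding number to the new coordinate. The two stabilizers in Theorem~\ref{LL} are thus
\[
\langle z^e\rangle\times\Gamma_2\quad\mbox{and}\quad\langle z^e\rangle\times\cB_2 .
\]
The constants $\kappa_1,\kappa_2$ do not depend on $e$. By the K\"unneth formula, $H_i(\Gamma_2,\Q)\cong H_i(\cB_2,\Q)$ for $i\leq r$.

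Next let $j\geq3$, and suppose that $\Gamma_{j-1}$ and $\cB_{j-1}$ have the same rational homology in degrees at most $r'$. Let $U$ be the kernel of the augmentation $\Q[\cB_{j-1}/\Gamma_{j-1}]\to\Q$. By Shapiro's lemma, $H_i(\cB_{j-1},U)=0$ for $i\leq r'$. Since $F_{j-1}$ is free, the Hochschild--Serre spectral sequence degenerates, and we obtain
\[
H_1\bigl(F_{j-1},H_i(\cB_j,U)\bigr)=0\qquad(i\leq r'-1).
\]
For any finite-dimensional module $U'$, the Euler characteristic gives
\[
\dim H_1(F_{j-1},U')\geq(j-2)\dim U'.
\]
Hence $H_i(\cB_j,U)=0$ for $i\leq r'-1$. The augmentation kernel of $\Q[\cB_j/\Gamma_j]$ is a direct summand of $U$ as a $\cB_j$-module. So $\Gamma_j$ and $\cB_j$ have the same rational homology in degrees at most $r'-1$. The proposition follows by induction on $j$.
\end{proof}

\section{The components of the parameter spaces}

\begin{lemma}\label{connected}
For large $N$, the space $M_N$ is empty for one parity of $N$. For the other parity it is nonempty and connected.
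\end{lemma}

\begin{proof}
A fiber of $M_N\to\Conf_N$ consists of the tuples (\ref{tuple}) for $G=S_n$ whose monodromies generate $S_n$ and have a prescribed product. Such tuples exist exactly when the signs are compatible.

Carrying one point $b_i$ around $p_j$ multiplies $a_j$ by a transposition, and this can be done without changing the other $a_{j'}$. By first dragging a pair, we can arrange that this transposition is any one we like. So we may make every $a_j$ equal to $1$. By dragging further pairs, we may arrange that the $x_i$ alone generate $S_n$. Finally, the braid group is transitive on tuples of transpositions of given length and product that generate $S_n$ (Clebsch--Hurwitz; see~\cite{Kl}).
\end{proof}

Fix a marked cover $C$, and let $m$ be the exponent of $H$. For the rest of this section, homology has coefficients in $\Z/m$. A vector in a free $\Z/m$-module is {\it primitive} if it is nonzero modulo every prime dividing $m$. Put
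\[
L=H_1(C^\circ),\qquad L^0=\ker\bigl(\pi_*:L\to H_1(\C\setminus\{p_1,\dots,p_s\})\bigr).
\]
The transfer $\pi^!$ sends the loop around $p_j$ to the sum of the small loops above it. Since $\pi_*\pi^!=n$ is invertible, we have $L=L^0\oplus\im\pi^!$. It follows that $L^0\to H_1(C)$ is surjective. The balanced homomorphisms are those that vanish on $\im\pi^!$.

\subsection{Vanishing cycles}

Take an embedded arc that joins two of the $b_i$ and avoids the other branch points. If its preimage in $C$ contains a circle, we call that circle, with either orientation, a {\it vanishing cycle}. Its class $\delta$ lies in $L^0$. The half twist along the arc lifts to the Dehn twist about the circle, and it preserves the marking. Thus $\pi_1(M_N)$ contains an element acting on homology by the transvection
\[
\tau_\delta:x\mapsto x+(x\cdot\delta)\delta .
\]
Let $\Omega\subset L^0$ be the set of classes of vanishing cycles. It is stable under $\tau_\delta$ for every $\delta\in\Omega$. The next lemma is in the style of Janssen's results on vanishing lattices~\cite{Ja}.

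\begin{lemma}\label{vanishing}
Every $\delta\in L^0$ with primitive image in $H_1(C)$ belongs to $\Omega$.
\end{lemma}

\begin{proof}
Choose the paths so that $b_1,b_2,b_3$ have the same monodromy in $S_n$. The arcs $b_1b_2$ and $b_2b_3$ give $\alpha,\beta\in\Omega$ with $\alpha\cdot\beta=1$. Let $\Pi$ be their span, so that $L^0=\Pi\oplus\Pi^\perp$. The transvections $\tau_\alpha$ and $\tau_\beta$ generate ${\rm SL}(\Pi)$ and fix $\Pi^\perp$. Hence the set
\[
J=\{z\in\Pi^\perp: w+z\in\Omega\}
\]
is the same for every primitive $w\in\Pi$.

The set $J$ is a subgroup. Indeed, it contains $0$. Given $z,z'\in J$, choose $t$ such that $(\alpha+t\beta+z')\cdot(\alpha+z)=1$. Then
\[
\tau_{\alpha+z}(\alpha+t\beta+z')=(2\alpha+t\beta)+(z+z'),
\]
and $2\alpha+t\beta$ is primitive because $m$ is odd.

We claim that $J=\Pi^\perp$. If not, there is a prime $\ell\mid m$ and a nonzero balanced homomorphism $\phi:L\to\F_\ell$ that vanishes on $\Pi+J$. Then $\phi$ kills every vanishing cycle whose component in $\Pi$ is primitive. Let $G$, $G_0$ and $c$ be attached to $\phi$ as in Lemma~\ref{group}. Suppose that two adjacent entries of the tuple have the same image in $S_n$. Their product lies in $\F_\ell^n$, and its coordinates on the two interchanged sheets are plus and minus the value of $\phi$ on the corresponding vanishing cycle. Its other coordinates are zero. So the entries are equal exactly when $\phi$ kills that cycle. In particular $x_1=x_2=x_3$; call this element $x$.

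Change the later paths so that $x_4=x_5=x_6$. Consider the loops that avoid the arcs $b_1b_2$ and $b_2b_3$ and the points $b_6,\dots,b_N,p_1,\dots,p_s$. Their monodromies generate $G$, since the loop around the two arcs has monodromy $x^3=x$. Dragging the pair $b_4,b_5$ along such loops, we can replace $x_4$ by any $y\in c$ without moving $\alpha$ or $\beta$. If $y$ has the same image in $S_n$ as $x$, the arc $b_3b_4$ gives a vanishing cycle meeting $\beta$ once. Then $\phi$ kills this cycle, and so $y=x$.

Applying this to the conjugates of $x$ under $G_0$, we see that $x$ centralizes $G_0$. Since $c$ generates $G$, the group $S_n$ acts trivially on $G_0$. So $G_0=1$ by Lemma~\ref{group}(a). Then $\phi$ factors through the stabilizer $S_{n-1}$ of a sheet. This is impossible because $\ell$ is odd, and the claim follows.

Thus $\Omega$ contains every element of $L^0$ whose component in $\Pi$ is primitive. Modulo each prime dividing $m$, these elements span $L^0$. Given $\delta$ as in the statement, the Chinese remainder theorem therefore provides such an element $\delta'$ with $\delta\cdot\delta'$ a unit. For a suitable $t$, the vector $\tau_{\delta'}^t(\delta)=\delta+t(\delta\cdot\delta')\delta'$ has primitive component in $\Pi$. So this vector lies in $\Omega$, and hence so does $\delta$.
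\end{proof}

\subsection{The cup product invariant}

Fix $\iota$, and put $\bar H=H/I$. By property (i), a point $v$ of $V_\iota$ above $C$ induces a surjection $\bar v:H_1(C)\to\bar H$. Let $\omega(v)\in H_2(\bar H,\Z)=\bigwedge^2\bar H$ be the image of the fundamental class of $C$. Since $|H|$ is odd, we may identify $\omega(v)$ with the cup product $\bar v\cup\bar v$.

\begin{proposition}\label{components}
If $N$ is large and $M_N$ is nonempty, then $\omega$ gives a bijection from the set of components of $V_\iota$ to $\bigwedge^2\bar H$.
\end{proposition}

\begin{proof}
Put $\Lambda=H_1(C\setminus D,D_\infty)$, so that the fiber of $V$ above $C$ is $\Hom(\Lambda,H)$. There is an intersection pairing between $\Lambda$ and $L$, and Dehn twists act on $\Lambda$ by the formula for $\tau_\delta$ above.

Write $L^0=W\oplus E$, where $E$ is the kernel of $L^0\to H_1(C)$. Let $X\subset\Lambda$ be the span of the small loops around points of $D$. Then $W\oplus X$ embeds in $\Lambda$, with free quotient $\widetilde H_0(D_\infty)$. The fiber of $V_\iota$ consists of those $v$ that take the prescribed values on $X$ and satisfy $v(W)+I=H$. Property (ii) ensures that the prescribed values are consistent. Each such $v$ is balanced, and $v(E)=I$. The genus of $C$ tends to infinity with $N$, so every value of $\omega$ occurs.

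By Lemma~\ref{connected}, it remains to show that two points $v,v'$ of the fiber with $\omega(v)=\omega(v')$ lie in the same orbit of $\pi_1(M_N)$. Lemma~\ref{vanishing} allows us to use $\tau_w$ and $\tau_{w+e}$ for every primitive $w\in W$ and every $e\in E$. Composing $v$ with $\tau_{w+e}\tau_w^{-1}$ gives the homomorphism
\begin{equation}\label{shear}
x\mapsto v(x)+(x\cdot w)\,v(e)+(x\cdot e)\bigl(v(w)+v(e)\bigr).
\end{equation}

By a theorem of Edmonds~\cite{Ed}, two surjections $H_1(C)\to\bar H$ with the same invariant in $\bigwedge^2\bar H$ differ by a mapping class of $C$. Mapping classes are products of nonseparating Dehn twists. So, using the $\tau_w$, we may assume that $\bar v=\bar v'$.

For $x\in W$, the last term of (\ref{shear}) vanishes. These moves therefore add an arbitrary element of $\Hom(W,I)$ to $v|_W$. The genus is large, so $\bar v$ lifts to a surjection $W\to H$. We may thus assume that $v|_W$ and $v'|_W$ both equal this surjection.

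Now $v-v'$ factors through $\widetilde H_0(D_\infty)$. For $y\in D_\infty$, let $e$ be the component in $L^0$ of the small loop around $y$. Then $v(e)=0$. Also, $\im\pi^!$ pairs trivially with $\Lambda$, so $x\cdot e$ is, up to sign, the coefficient of $y$ in the boundary of $x$. The move (\ref{shear}) adds $(x\cdot e)v(w)$ to $v(x)$, and does not change $v$ on $W\oplus X$. As $y$ and $w$ vary, these changes generate $\Hom(\widetilde H_0(D_\infty),H)$. Hence we can carry $v$ to $v'$.
\end{proof}

Over $\overline\F_q$, the cup product takes its values in $(\bigwedge^2\bar H)(-1)$, on which geometric Frobenius acts as multiplication by $q$. We conclude:

\begin{corollary}\label{rational}
If $N$ is large and $M_N$ is nonempty, then exactly $|(\bigwedge^2\bar H)[q-1]|$ geometric components of $V_\iota$ are defined over $\F_q$.
\end{corollary}

\section{The mean number of torsion elements in class groups of orders}

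\subsection{Basic families (Proofs of Theorems~\ref{main} and~\ref{diff}(a))}

Let $Z$ be a geometric component of $M_N$ or $V_\iota$ that is defined over $\F_q$. We first bound its Betti numbers. Place the $p_j$ on distinct vertical lines in $\C$, and stratify $\Conf_N(\C)$ in the manner of Fox and Neuwirth. That is, order all $N+s$ points lexicographically, record which of them are the $p_j$, and record which consecutive points share a vertical line. This gives at most $4^{N+s}$ open cells. The degree of $Z\to\Conf_N$ is at most $(n!\,|H|^n)^{N+2s+2}$. So the sum of the compactly supported Betti numbers of $Z$ is $O(b^N)$, where $b=4\,n!\,|H|^n$.

By Proposition~\ref{homology} and Poincar\'e duality, the groups $H_c^{2N-i}$ of $Z$ and of $\Conf_N$ agree as Frobenius modules whenever $N>\kappa_1(i+s)+\kappa_2$. By Deligne's theorem, the Frobenius eigenvalues on $H_c^{2N-i}$ have absolute value at most $q^{N-i/2}$. The Grothendieck--Lefschetz formula thus gives
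\[
\#Z(\F_q)=\#\Conf_N(\F_q)+O\bigl(b^Nq^{N-N/(2\kappa_1)}\bigr),
\]
with an implied constant independent of $N$. On the other hand,
\[
\#\Conf_N(\F_q)\sim q^N\Bigl(1-\frac1q\Bigr)\prod_{P\in S}\frac{|P|}{|P|+1}.
\]
Set $q_0(n,H)=b^{2\kappa_1}$, which does not depend on $\Sigma$. For $q>q_0(n,H)$, the relative error decays exponentially in $N$.

The schemes $V_\iota$ are smooth, so their other geometric components have no $\F_q$-points. By Lemma~\ref{connected} and Corollary~\ref{rational}, we obtain
\[
\frac{\#V_\iota(\F_q)}{\#M_N(\F_q)}\longrightarrow\bigl|\bigl(\textstyle\bigwedge^2(H/\im\iota)\bigr)[q-1]\bigr| .
\]
Together with Proposition~\ref{param}, this proves Theorem~\ref{main}.

For $H=\Z/\ell$, we have $\#\Sur(\Cl(\cO),H)=|\Cl_\ell(\cO)|-1$ and $|\Hom(T(\cO),H)|=|\cI_\ell(\cO)|$. This gives Theorem~\ref{diff}(a).

\subsection{Acceptable families of quadratic orders (Proofs of Theorem~\ref{diff}(b) and Corollary~\ref{allorders})}

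Write $f=f_0f_1^2$, with $f_0$ squarefree and $f_1$ monic. For fixed $f_1$ and large $d$, the orders $A[\sqrt f]$ in an acceptable family form a finite disjoint union of sets $\Sigma_N$ from basic families. By Theorem~\ref{diff}(a), the sum of $\Delta_\ell(\cO)-1$ over them is $o(q^d)$.

To sum over $f_1$, we need a uniform bound. Let $\nu(f_1)$ be the number of primes dividing $f_1$. The prime-to-$q$ part of the local factor of $T(\cO)$ at $P\mid f_1$ is cyclic. Its order is $|P|-1$, $|P|+1$ or $1$, according as $P$ is split, inert or ramified in $K$. Hence
\[
|\cI_\ell(\cO)|\leq\ell^{\nu(f_1)},\qquad |\Cl_\ell(\cO)|\leq\ell^{\nu(f_1)}|\Cl_\ell(\cO_K)| .
\]
By Theorem~\ref{main} with $S=\emptyset$, the sum of $|\Cl_\ell(\cO_K)|$ over all $f_0$ of degree $d'$ is $O(q^{d'})$. So each $f_1$ contributes $O(\ell^{\nu(f_1)}|f_1|^{-2}q^d)$, uniformly in $f_1$. The series $\sum\ell^{\nu(f_1)}|f_1|^{-2}$ converges, and the family contains $\gg q^d$ orders with $\deg f=d$. Dominated convergence now proves Theorem~\ref{diff}(b).

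The same bound shows that the mean of $|\cI_\ell(\cO)|$ over all quadratic orders is the product of its local means. A Haar-random $f\in A_P$ is divisible by $P^2$ with probability $|P|^{-2}$. Given this, the algebra $k_P[\sqrt f]$ is split with probability $|P|/(2|P|+2)$, and is an unramified field with the same probability. The local mean is therefore
\[
1+\frac{\ell-1}{2|P|(|P|+1)}
\]
if $|P|\equiv\pm1\pmod\ell$, and is $1$ otherwise. This proves Corollary~\ref{allorders}.

\subsection{The distribution of the class group (Proof of Corollary~\ref{law})}

We use the following case of the moment theorem of Sawin and Wood~\cite{SW}. Consider a sequence of random finite $\Z/\ell^j$-modules whose $H$-moments converge for every $H$. Suppose that the limits are bounded by a fixed power of $|H|$. Then the distributions converge to a probability distribution that is determined by these limits.

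This applies to the reductions modulo $\ell^j$ of the random groups in the introduction, and it shows that $\mu_{T,u}$ exists. Choose $j$ so that $\ell^{j-1}B=0$. A finitely generated $\Z_\ell$-module is then isomorphic to $B$ exactly when its reduction modulo $\ell^j$ is.

Suppose that Corollary~\ref{law} fails. Then there are prime powers $q_i\to\infty$, and basic families over $\F_{q_i}[t]$, for each of which the conclusion fails for infinitely many $N$. By Theorem~\ref{main}(b), we may choose one such $N_i$ for each $i$ so that every $H$-moment tends to $|\Hom(T,H)|/|H|^u$ as $i\to\infty$. The moment theorem then shows that the corresponding proportions tend to $\mu_{T,u}(B)$. This is a contradiction, and Corollary~\ref{law} follows.

\begin{thebibliography}{99}

\bibitem{BP}
A.\ Bartel and C.\ Pagano, A heuristic for ray class groups of quadratic number fields, arXiv:2509.20185.

\bibitem{BV}
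M.\ Bhargava and I.\ Varma, The mean number of $3$-torsion elements in the class groups and ideal groups of quadratic orders, {\it Proc.\ London Math.\ Soc.} {\bf 112} (2016), 235--266.

\bibitem{BV2}
M.\ Bhargava and I.\ Varma, On the mean number of $2$-torsion elements in the class groups, narrow class groups, and ideal groups of cubic orders and fields, {\it Duke Math.\ J.} {\bf 164} (2015), 1911--1933.

\bibitem{CL}
H.\ Cohen and H.\ W.\ Lenstra, Heuristics on class groups of number fields, Lecture Notes in Math.\ {\bf 1068}, Springer, 1984, 33--62.

\bibitem{DH}
H.\ Davenport and H.\ Heilbronn, On the density of discriminants of cubic fields II, {\it Proc.\ Roy.\ Soc.\ London Ser.\ A} {\bf 322} (1971), 405--420.

\bibitem{Ed}
A.\ L.\ Edmonds, Surface symmetry I, {\it Michigan Math.\ J.} {\bf 29} (1982), 171--183.

\bibitem{El}
J.\ S.\ Ellenberg, Recent progress around Cohen--Lenstra heuristics, S\'eminaire Bourbaki, no.\ 1251, arXiv:2606.06024.

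\bibitem{EVW}
J.\ S.\ Ellenberg, A.\ Venkatesh and C.\ Westerland, Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields, {\it Ann.\ of Math.} {\bf 183} (2016), 729--786.

\bibitem{FV}
M.\ Fried and H.\ V\"olklein, The inverse Galois problem and rational points on moduli spaces, {\it Math.\ Ann.} {\bf 290} (1991), 771--800.

\bibitem{FW}
E.\ Friedman and L.\ C.\ Washington, On the distribution of divisor class groups of curves over a finite field, {\it Th\'eorie des nombres} (Qu\'ebec, 1987), de Gruyter, 1989, 227--239.

\bibitem{Ja}
W.\ A.\ M.\ Janssen, Skew-symmetric vanishing lattices and their monodromy groups, {\it Math.\ Ann.} {\bf 266} (1983), 115--133.

\bibitem{Kl}
P.\ Kluitmann, Hurwitz action and finite quotients of braid groups, {\it Contemp.\ Math.} {\bf 78} (1988), 299--325.

\bibitem{LL1}
A.\ Landesman and I.\ Levy, The Cohen--Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces, arXiv:2410.22210.

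\bibitem{LL2}
A.\ Landesman and I.\ Levy, Homological stability for Hurwitz spaces and applications, arXiv:2503.03861.

\bibitem{LL3}
A.\ Landesman and I.\ Levy, The stable homology of Hurwitz modules and applications, arXiv:2510.02068.

\bibitem{Ma}
Z.\ Y.\ Ma, Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\F_q[t]$, arXiv:2611.23721.

\bibitem{PS}
C.\ Pagano and E.\ Sofos, $4$-ranks and the general model for statistics of ray class groups of imaginary quadratic number fields, arXiv:1710.07587.

\bibitem{RW}
M.\ Romagny and S.\ Wewers, Hurwitz spaces, {\it S\'emin.\ Congr.} {\bf 13}, Soc.\ Math.\ France, 2006, 313--341.

\bibitem{SW}
W.\ Sawin and M.\ M.\ Wood, The moment problem for random objects in a category, arXiv:2210.06279.

\bibitem{Va}
I.\ Varma, The mean number of $3$-torsion elements in ray class groups of quadratic fields, arXiv:1609.02292.

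\bibitem{Wo}
M.\ M.\ Wood, Cohen--Lenstra heuristics and local conditions, arXiv:1710.01350.

\end{thebibliography}
\end{document}
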